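# Lepton flavor violation decays with several heavy neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\mu\to e\gamma$, $\mu\to3e$ and $\mu$–$e$ conversion when the fourth generation neutrino is replaced by several heavy neutrinos, whose amplitudes can cancel. At one loop, we prove that three masses above 86 GeV can never cancel all the form factors, for any type of neutrino and to all orders in the mixing, and that four can. We then bound the mixing factor $\Sigma=\sum_NV_{eN}V^*_{\mu N}$ with arbitrary interference and masses above 90 GeV. Present data give $|\Sigma|<5.4\times10^{-5}$ with a fourth and a fifth generation, and $|\Sigma|<1.82\times10^{-4}$ for any number of Dirac singlets below 1 TeV. The latter is 3.7 times stronger than the existing limit that allows cancellations, and an explicit spectrum reaches $1.33\times10^{-4}$.

---

Neutrino oscillations show that lepton flavor is not conserved, which the Standard Model (SM) does not explain. Many of its extensions contain heavy neutrinos, and the lepton flavor violation (LFV) processes of the muon are the best probe of their $e$–$\mu$ mixing. In this note we ask what these processes imply when there are several heavy masses, so that the contributions can cancel.

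Huo and Feng [1] used $l\to l'\gamma$ to bound the mixing of one sequential neutrino $\nu'$. Refs. [2–4] refined the analysis and added $\mu\to3e$ and conversion in nuclei. Higgs data have since excluded the minimal four-generation model [5]. The same loops arise for gauge singlets [6,7], which remain viable, so we treat both kinds of neutrino, see Tab. 1.

For one mass, the conversion amplitude can vanish accidentally [7,8]. For several masses, a large mixing is also compatible with the $\mu\to e\gamma$ limit [9]. The global fit of Blennow et al. [10] gives two limits on the non-unitarity $\eta_{e\mu}=\Sigma/2$. The LFV limit, $|\Sigma|<2.4\times10^{-5}$, neglects mass differences. The other, $|\Sigma|<6.8\times10^{-4}$, follows from flavor-conserving data and the Schwarz inequality. To our knowledge it is the best limit established for an arbitrary spectrum.

| heavy sector | new leptons | matrix $V$ |
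|---|---|---|
| sequential | $(\nu',\tau')$, $(\nu'',\tau'')$, …, with Dirac masses | square, unitary |
| singlet | $N_1,N_2,\dots$, Dirac or Majorana | three rows |
| general | any combination, Dirac or Majorana | rectangular |

*Table 1: The heavy sectors. "Dirac" includes the inverse and linear seesaw in the limit of conserved lepton number.*

In all cases the charged current is
$$
{\cal L}=-\frac{g_W}{\sqrt2}\sum_{l,N}\bar l\gamma^\mu P_LV_{lN}\nu_N\,W^-_\mu+h.c.,\qquad VV^\dagger=1,\qquad C\equiv V^\dagger V. \tag{1}
$$
We neglect the light neutrino masses and the mixing of $u,d$ with heavy quarks. Let $m_1<\dots<m_n$ be the distinct heavy masses, and put $x_i=m_i^2/M_W^2$. With sums over heavy states only, define
$$
\lambda_i=\sum_{N:\,m_N=m_i}V_{eN}V^*_{\mu N},\qquad \Sigma=\sum_i\lambda_i,
$$
$$
\Lambda^2=\sum_N|V_{eN}|^2\sum_N|V_{\mu N}|^2,\qquad T=\sum_{l,N}|V_{lN}|^2. \tag{2}
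$$
The Schwarz inequality gives $\sum_i|\lambda_i|\le\Lambda$.

We take the one-loop amplitudes from Refs. [3,6,7]. The dipole, charge radius and quark box form factors are exactly linear in the $\lambda_i$:
$$
G=\sum_i\lambda_ig(x_i),\qquad F=\sum_i\lambda_if(x_i),\qquad B=\sum_i\lambda_ib(x_i). \tag{3}
$$
We rewrite the loop functions as integrals over the squared Euclidean loop momentum. Define
$$
J_k(x)=\int_0^\infty\frac{x}{x+t}\frac{dt}{(1+t)^k},\qquad
K(x,y)=\int_0^\infty\frac{xy\,dt}{(x+t)(y+t)}=\frac{xy\ln(x/y)}{x-y}.
$$
Partial fractions and integration by parts give
$$
J_1=\frac{x\ln x}{x-1},\qquad J_{k+1}=\frac{x/k-J_k}{x-1},\qquad xJ_k'=(1-k)J_k+kJ_{k+1}.
$$
The published functions then become
$$
\begin{aligned}
g&=\frac{x(2x^2+5x-1)}{4(x-1)^3}-\frac{3x^3\ln x}{2(x-1)^4}=\tfrac32(J_2-2J_3+J_4),\\
f&=\frac{x(12+x-7x^2)}{12(x-1)^3}-\frac{x^2(12-10x+x^2)\ln x}{6(x-1)^4}=-\tfrac16(J_1+7J_2-5J_3-3J_4),\\
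b&=\frac{x}{x-1}-\frac{x\ln x}{(x-1)^2}=J_2.
\end{aligned}\tag{4}
$$
For Dirac neutrinos the $Z$ penguin is
$$
Z=\sum_{N,N'}V_{eN}V^*_{\mu N'}\left[\delta_{NN'}F_Z(x_N)+C_{NN'}G_Z(x_N,x_{N'})\right].
$$
Here $F_Z=\frac52(J_2-J_1)$ and $G_Z(x,y)=\frac12[J_1(x)+J_1(y)-K(x,y)]$. We introduce the positive semidefinite matrix
$$
\Phi_{ll'}(t)=\sum_NV_{lN}V^*_{l'N}\frac{x_N}{x_N+t}.
$$
Using $VC=V$, one obtains
$$
Z=\tfrac12\sum_i\lambda_i\,[5J_2(x_i)-3J_1(x_i)]-\tfrac12Q,\qquad Q=\int_0^\infty(\Phi^2)_{e\mu}\,dt. \tag{5}
$$
For sequential generations $C=1$ and $Q=\sum_i\lambda_ix_i$. For singlets $Q$ is of fourth order in the mixing. Majorana masses add a further term to $Z$, but leave Eq. (3) unchanged.

With $R=F-Z$, the rates are [3,7]
$$
\begin{aligned}
{\rm Br}(\mu\to e\gamma)&=\frac{3\alpha}{2\pi}|G|^2,\\
{\rm Br}(\mu\to3e)&=\frac{\alpha^2}{16\pi^2}\Big[|R+2G|^2+2|L+2G|^2+\Big(16\ln\frac{m_\mu}{m_e}-34\Big)|G|^2\Big],\\
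{\rm CR}(\mu\to e)&=\frac{G_F^2\alpha^2m_\mu^5}{8\pi^2s_W^4\Gamma_{\rm capt}}|A|^2,\\
A&=v_p(4s_W^2R+Z-7B)-v_n(Z+2B)+\frac{s_W^2D}{2\sqrt{4\pi\alpha}}G.
\end{aligned}\tag{6}
$$
For sequential or singlet neutrinos, $L=R+(Z-B)/(2s_W^2)$ up to a box of fourth order in the mixing. None of our upper limits uses $L$.

We set $\alpha=1/137.036$, $s_W^2=0.231$ and $M_W=80.4$ GeV. The nuclear inputs $(v_p,v_n,D,\Gamma_{\rm capt}/10^6\,{\rm s}^{-1})$ are [7,11]

- Au: $(0.0974,\ 0.146,\ 0.189,\ 13.07)$,
- Ti: $(0.0396,\ 0.0468,\ 0.0864,\ 2.59)$,
- Al: $(0.0161,\ 0.0173,\ 0.0362,\ 0.7054)$.

The current experimental bounds are [12,13]
$$
{\rm Br}(\mu\to e\gamma)<1.5\times10^{-13},\qquad {\rm Br}(\mu\to3e)<1.0\times10^{-12},
$$
$$
{\rm CR(Au)}<7\times10^{-13},\qquad {\rm CR(Ti)}<4.3\times10^{-12}.
$$
They imply
$$
|G|<\bar G=6.6\times10^{-6},\qquad |A_{\rm Au}|<\bar A=1.64\times10^{-5}. \tag{7}
$$
For singlets we also use the flavor-conserving limits of Ref. [10],
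$$
\Lambda<6.8\times10^{-4},\qquad T<4.2\times10^{-3}. \tag{8}
$$
We treat (7) and (8) as fixed inputs and do not assign a combined confidence level.

We first ask how many masses are needed to cancel everything. Suppose that $\mu\to e\gamma$, $\mu\to3e$ and conversion in two nuclei with different $v_n/v_p$ all vanish. Eq. (6) gives $G=R=0$ and $Z-7B=Z+2B=0$. Hence
$$
G=F=B=Z=0. \tag{9}
$$
We call a spectrum *hidden* if (9) holds while some $\lambda_i\neq0$. All rates in (6) then vanish, apart from the fourth-order box in $L$.

Write $\Phi_{e\mu}(t)=q(t)/\prod_i(x_i+t)$. The $\lambda_i$ are in one-to-one correspondence with the polynomials $q$ of degree less than $n$, and $\Sigma=q(0)/\prod_ix_i$. Define
$$
I_k=\int_0^\infty t^kq(t)\,\omega(t)\,dt,\qquad \omega(t)=\frac1{(1+t)^4\prod_i(x_i+t)}.
$$
Eqs. (3)–(5) become
$$
G=\tfrac32I_2,\qquad B=I_0+2I_1+I_2,\qquad F=-\tfrac16(12I_1+10I_2+I_3),
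$$
$$
Z=\tfrac12(2I_0+I_1-4I_2-3I_3-Q).
$$
The conditions $G=F=B=0$ are therefore equivalent to
$$
(I_0,I_1,I_2,I_3)=I_1\,(-2,\,1,\,0,\,-12). \tag{10}
$$
When Eq. (5) applies, $Z=0$ adds the condition
$$
Q=33\,I_1. \tag{11}
$$

For $n=3$ or $4$, let $p=t^3-e_1t^2+e_2t-e_3$ be the cubic orthogonal to all quadratics with weight $\omega$. Its zeros are positive, so $e_2+2e_3$ increases with each of them. To locate them we use Markov's theorem ([14], Theorem 6.12.2). It states that if the ratio of two weights is increasing, each zero for the first weight is at least the corresponding zero for the second. We apply it on a finite interval and let the upper end go to infinity.

Write $\omega=\prod_{j=1}^d(y_j+t)^{-1}$ with $d=n+4$. Let $s_h$ and $s_a$ be the harmonic and arithmetic means of the $y_j$. Jensen's inequality gives
$$
\frac d{s_a+t}\le\sum_j\frac1{y_j+t}\le\frac d{s_h+t}.
$$
So $(s_h+t)^d\omega$ is increasing and $(s_a+t)^d\omega$ is decreasing. The zeros of $p$ thus lie between those for the weights $(s+t)^{-d}$ with $s=s_h$ and $s=s_a$. From $\int_0^\infty t^k(1+t)^{-d}dt=k!\,(d-k-2)!/(d-1)!$, these comparison cubics are
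$$
t^3-9st^2+9s^2t-s^3\quad(d=7),\qquad t^3-\tfrac92st^2+3s^2t-\tfrac14s^3\quad(d=8). \tag{12}
$$

Consider a general heavy sector with $n=3$ and all $x_i\ge9/8$. Smaller $n$ is included by adding masses with $\lambda_i=0$. Since $q$ is at most quadratic, Eq. (10) gives
$$
0=\int pq\,\omega\,dt=(e_2+2e_3-12)\,I_1.
$$
Here $s_h\ge1.05$, so $e_2+2e_3\ge9s_h^2+2s_h^3>12.2$. It follows that $I_0=I_1=I_2=0$. Then $\int|q|^2\omega\,dt=0$, and $q=0$. We have not used any formula for $Z$, so the conclusion holds for Dirac and Majorana states and to all orders in the mixing:

**No spectrum with at most three heavy masses, all above 86 GeV, is hidden.**

This includes the seesaw with three right-handed neutrinos, and the inverse seesaw with three Dirac pairs, in that mass range.

For sequential generations the mass condition can be dropped. Suppose that (10) and (11) hold with $I_1\ne0$. Normalize $I_1=1$ and replace $q$ by its real part. The coefficient of $t^{n-1}$ in $q$ is $Q=33$, so $q$ is positive at large $t$. Each of the following cases is then impossible:

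- With no sign change on $t>0$, we would have $I_0>0$, but $I_0=-2$.
- With one sign change at $t_1$, we would have $0<\int t(t-t_1)q\,\omega\,dt=-t_1$.
- With two, at $t_1$ and $t_2$, we would have $0<\int(t-t_1)(t-t_2)q\,\omega\,dt=-t_1-t_2-2t_1t_2$.

So $q$ has at least three positive zeros, and $n\ge4$. If instead $I_1=0$ and $n\le3$, then $q=0$ as before. **Three extra sequential generations are never hidden, whatever their masses.**

Now take four extra generations. The moment matrix of $\omega$ is positive definite, so there is a unique real cubic $q$ that satisfies (10) with $I_1=1$. Its leading coefficient is $Q$. Hence $\int pq\,\omega\,dt=Q{\cal N}$, where ${\cal N}=\int p^2\omega\,dt$. Eq. (11) becomes
$$
\Delta\equiv e_2+2e_3-12-33{\cal N}=0.
$$
If all $x_i\le2.5$, then $s_a\le1.75$. Eq. (12) gives $e_2+2e_3<11.9$, so $\Delta<0$.

If all $x_i\ge19$, then $s_h\ge1.9$ and $e_2+2e_3>14.2$. Moreover $p$ minimizes the norm among monic cubics, and $\omega\le(1+t)^{-8}$. So $\cal N$ is at most the squared norm of the $d=8$ cubic at $s=1$, which is $1/16$. This gives $\Delta>0$.

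By continuity, $\Delta$ vanishes on the segment joining any two ordered spectra of these two types. There $q$ has three positive zeros, so $q(0)\ne0$. After a small overall rescaling, the $\lambda_i$ can be embedded in a unitary matrix. **Hidden spectra with four masses between 90 and 400 GeV and $\Sigma\neq0$ exist**, so the number three cannot be raised.

For singlets at lowest order in the mixing, $Q$ drops out and (9) means $I_0=\dots=I_3=0$. This forces $q=0$ for $n\le4$. For $n=5$ it is solved by the orthogonal quartic, whose zeros are positive. **At this order four singlet masses are never hidden, while any five can be hidden with $\Sigma\ne0$.**

We turn to the numerical constraints. We assume $x_i\ge x_0=1.25$, i.e. masses above 90 GeV, which is the LEP limit for a sequential Dirac neutrino [15]. For gold and Dirac neutrinos, Eqs. (4)–(6) give
$$
A_{\rm Au}=0.0900F-0.1386Z-0.9738B+0.0721G=\sum_i\lambda_ia(x_i)+cQ,\qquad c=0.0693,
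$$
$$
\begin{aligned}
a(x)&=0.1929J_1-1.31715J_2-0.1413J_3+0.15315J_4\\
&=\int_0^\infty\frac{x}{x+t}\,\frac{-1.1124-2.1969t-0.73845t^2+0.1929t^3}{(1+t)^4}\,dt.
\end{aligned}\tag{13}
$$
The values we need are in Tab. 2.

| $x$ | $b$ | $g$ | $a$ | $xb'$ | $xg'$ | $xa'$ |
|---|---|---|---|---|---|---|
| 1.25 | 0.53713 | 0.14234 | −0.50199 | 0.16584 | 0.08028 | −0.11895 |
| 7 | 0.78830 | 0.29694 | −0.61621 | 0.11561 | 0.08844 | −0.00281 |
| 13 | 0.85178 | 0.34844 | −0.60312 | 0.08960 | 0.07708 | 0.04445 |
| 155 | 0.97353 | 0.46793 | −0.32242 | | | |
| $\infty$ | 1 | 1/2 | | | | |

*Table 2: Values of the loop functions from Eqs. (4) and (13).*

A few values suffice because of a simple case of the variation-diminishing property [16]. Let
$$
h(x)=\int_0^\infty\frac{x}{x+t}\,\sigma(t)\,dt-\gamma x,\qquad\gamma\ge0, \tag{14}
$$
where $\sigma$ is positive for $t<t_0$ and negative for $t>t_0$. The ratio $(x+t_0)/(x+t)$ decreases with $x$ for $t<t_0$ and increases for $t>t_0$. Therefore $(x+t_0)h/x$ and $(x+t_0)^2h'$ both have negative derivatives. It follows that $h'<0$ at any positive zero of $h$. It also follows that $h$ increases before a stationary point and decreases after it.

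The density of $g$ is $\frac32t^2/(1+t)^4$. By Descartes' rule, $\kappa g-a$ and $\kappa g-a-cx$ have the form (14) for every real $\kappa$. So does $b-\kappa g$ for $\kappa>2/3$.

Consider first a fourth and a fifth generation. Put $r=(a+cx)/g$, so that $A_{\rm Au}=\sum_i\lambda_ig_ir_i$, with $g_i=g(x_i)$ and $r_i=r(x_i)$. At any point, choosing $\kappa=r$ makes $\kappa g-a-cx$ vanish, and its negative derivative there gives $r'>0$. Solving for $\lambda_1$ gives the extension of the constraint of Ref. [1] to two masses,
$$
|\lambda_1|\le\frac{|r_2|\,\bar G+\bar A}{g_1\,|r_2-r_1|}, \tag{15}
$$
and similarly for $\lambda_2$.

The sum $\Sigma$ stays bounded even when the masses approach each other. Regard $1/g$ as a function of $r$. It is decreasing, because $g$ and $r$ both increase. If $u+wr$ is a tangent to this curve, then $h=g\,(u+wr)$ has the form (14) and is stationary with $h=1$ at the point of contact. Hence $h\le1$ everywhere, and the curve is convex.

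Let $y(r)=u+wr$ now be the chord through the two masses. Then $\Sigma=uG+wA_{\rm Au}$, and
$$
|\Sigma|\le|u|\bar G+|w|\bar A=\bar G\max\{y(-\bar r),\,-y(\bar r)\},\qquad\bar r=\bar A/\bar G=2.48.
$$
Since $r_0=r(x_0)=-2.92<-\bar r$, convexity gives $y(-\bar r)\le y(r_0)\le1/g(x_0)$. If $\bar r\le r_1$, then $y(\bar r)>0$. Otherwise $y(\bar r)\ge u_0+w_0\bar r$, where $u_0+w_0r$ is the tangent at $x_0$. Thus
$$
|u|\bar G+|w|\bar A\le\max\{\bar G/g(x_0),\ |u_0|\bar G+|w_0|\bar A\}. \tag{16}
$$
Tab. 2 gives $u_0=-1.125$ and $w_0=-2.793$. For all masses above 90 GeV and all phases, we find
$$
\boxed{\,|V_{e\nu'}V^*_{\mu\nu'}+V_{e\nu''}V^*_{\mu\nu''}|<5.4\times10^{-5}\,} \tag{17}
$$
Eq. (8) was not used. The same data give $3.9\times10^{-5}$ for a single $\nu'$ at 90 GeV, so the fifth generation weakens the limit only slightly.

Ref. [4] quotes $1.6\times10^{-5}$ from gold for a single $\nu'$ above 100 GeV. Its Eq. (7) gives the $u$ and $d$ boxes the same sign, whereas they have opposite signs in Refs. [3,7]. With the latter amplitudes, $a+cx$ vanishes near 240 GeV, so gold alone cannot give a mass-independent limit.

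For an arbitrary number of masses we approximate a constant by loop functions. If $0<h_-\le h(x)\le h_+$ over the allowed masses, then $|1-2h/(h_++h_-)|\le(h_+-h_-)/(h_++h_-)$. Summing with the weights $\lambda_i$ gives
$$
|\Sigma|\le\frac{(h_+-h_-)\Lambda+2\,|\sum_i\lambda_ih(x_i)|}{h_++h_-}. \tag{18}
$$
The simplest choice is $h=g$, whose limited range was pointed out in Appendix B of Ref. [10]. It gives
$$
|\Sigma|\le\frac{(1-2g_1)\Lambda+4\bar G}{1+2g_1}. \tag{19}
$$
With (8), this is below $4.0\times10^{-4}$ for $x_1\ge x_0$, and below $1.38\times10^{-4}$ for $x_1\ge13$.

The gold data do better. Take any number of Dirac singlets with $x_0\le x_i\le X=155$, i.e. masses from 90 GeV to 1 TeV. Choose $h=\kappa g-a$ with $\kappa=a'(13)/g'(13)=0.5767$. This function has the form (14). Its maximum is $h(13)=0.80406$, and its minimum is the smaller of $h(x_0)=0.58408$ and $h(X)=0.59228$.

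It remains to control $Q$. We have $\|\Phi\|\le TX/(X+t)$ and $\sqrt{\Phi_{ee}\Phi_{\mu\mu}}\le\Lambda X/(X+t)$. Therefore
$$
|Q|\le\int_0^\infty\|\Phi\|\sqrt{\Phi_{ee}\Phi_{\mu\mu}}\,dt\le XT\Lambda.
$$
Eq. (18) now gives
$$
\boxed{\,|\Sigma|\le0.159\,\Lambda+0.831\,\bar G+1.441\,(\bar A+cXT\Lambda)<1.82\times10^{-4}\,} \tag{20}
$$
Equivalently, $|\eta_{e\mu}|<9.1\times10^{-5}$. The number of states, their mass splittings and their phases are unrestricted.

This limit is close to the best possible. Take three Dirac singlets with
$$
x_i=(1.25,\ 13,\ 155),\qquad\lambda_i=(2.73,\ -2.73,\ 1.33)\times10^{-4}.
$$
Choose real mixings with $V_{ei}^2=3|\lambda_i|$, $V_{\mu i}^2=|\lambda_i|/3$ and $V_{\tau i}=0$. Then $\Lambda=6.79\times10^{-4}$ and $T=2.3\times10^{-3}$. One finds $Q=7.7\times10^{-6}$, $G=6.0\times10^{-6}$ and $A_{\rm Au}=-1.47\times10^{-5}$. Eq. (6) gives ${\rm CR(Ti)}\simeq8\times10^{-13}$ and ${\rm Br}(\mu\to3e)\simeq1.2\times10^{-13}$.

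All our inputs are satisfied, and $\Sigma=1.33\times10^{-4}$. So these inputs cannot improve (20) by more than a factor 1.4. The example also exceeds the usual LFV limit, $2.4\times10^{-5}$, by more than a factor five. We have not imposed collider searches on it.

For two Dirac singlets no upper limit on the masses is needed. By (19), we may assume $x_1\le13$ and $x_1<x_2$. Put $r=a/g$ and $K_{12}=K(x_1,x_2)$. The monotonicity and convexity arguments above are unchanged. Now $r_0=-3.53$, $u_0=-5.091$ and $w_0=-3.436$, so the right side of (16) is $9.0\times10^{-5}$.

The term $\lambda_2C_{22}x_2$ in $Q$ only increases $r_2$. This flattens the line $y(r)$ about its first point, and the proof of (16) still applies. The rest of $Q$ is $\sum_{ij}V_{ei}M_{ij}V^*_{\mu j}$, with $M_{11}=C_{11}x_1$, $M_{12}=M_{21}^*=C_{12}K_{12}$ and $M_{22}=0$. From $x_1\le K_{12}$ and $|C_{12}|^2\le C_{11}C_{22}$ we get $\|M\|\le TK_{12}$. Hence
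$$
|\Sigma|\le9.0\times10^{-5}+cT\Lambda\,|w|K_{12}.
$$
For $x_2\le3000$ we have $|w|K_{12}\le|w_0|K(13,3000)<245$. For $x_2>3000$, Eq. (13) gives $a(x_2)>0.1929\ln x_2-1.39>0$, and so $r_2>2a(x_2)$. Using also $r_1<-1.73$ and $1/g_1-1/g_2<5.03$, we obtain
$$
|w|K_{12}<\frac{5.03\times13.06\,\ln(x_2/13)}{0.3858\ln x_2-1.05}<176.
$$
For two Dirac singlets of any masses above 90 GeV, therefore,
$$
|\Sigma|<1.4\times10^{-4}. \tag{21}
$$

Future data can remove the restrictions on the number, the upper mass and the Dirac nature together. Choose $h=b-\kappa g$ with $\kappa=b'(7)/g'(7)=1.3072$. Its maximum is $h(7)=0.40015$. Its end values are $h(x_0)=0.35107$ and $h(\infty)=0.34641$. For every heavy sector above 90 GeV, Eq. (18) gives
$$
|\Sigma|\le0.072\,\Lambda+2.68\,|B|+3.51\,|G|. \tag{22}
$$
Eliminating $Z$ between two nuclei in Eq. (6) expresses $B$ through bounded amplitudes:
$$
B=0.1027\,(R+2G)-0.108\,G-8.11\,A_{\rm Al}+0.200\,A_{\rm Au}.
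$$
Here $|R+2G|\le(4\pi/\alpha)\sqrt{{\rm Br}(\mu\to3e)}$. Suppose that Mu3e and Mu2e or COMET find ${\rm Br}(\mu\to3e)<5\times10^{-15}$ and ${\rm CR(Al)}<10^{-15}$. Then (7), (8) and (22) would give $|\Sigma|<1.2\times10^{-4}$ for arbitrary singlets above 90 GeV.

The statements on hidden spectra also hold for $\tau\to e$ and $\tau\to\mu$, with $\tau\to l\rho$ and $\tau\to l\omega$ in place of the two nuclei. Present $\tau$ data are too weak to improve on the flavor-conserving limits. All our results are at one loop, and the numbers use central nuclear inputs. Since every rate vanishes with the mixing, these processes alone give no upper limit on the masses, such as the 80 GeV suggested in Ref. [1].

In summary, the LFV constraint on a fourth generation neutrino survives the addition of further heavy neutrinos, in a weakened form that we have quantified. Three masses above 86 GeV cannot cancel all the muon form factors, and four can. With arbitrary interference, present data give the limit (17) for two extra generations and (21) for two Dirac singlets. For any number of Dirac singlets between 90 GeV and 1 TeV they give (20), which lowers the limit on $|\Sigma|$ from $6.8\times10^{-4}$ to $1.82\times10^{-4}$ and is within a factor 1.4 of the optimum for these data.
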